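\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\WL}{W_{\cL}^{\circ}}
\newcommand{\SL}{S_{\cL}^{\circ}}
\newcommand{\HL}{H_{\cL}^{\circ}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\BSBim}{BSBim}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\For}{For}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
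\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\title{Modular Endoscopy via a Calculus of Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sandvik showed that the monodromic Hecke category of parity sheaves is equivalent to the Hecke category of an endoscopic group. We give a short proof of this theorem in its full generality. The main tool is a Soergel functor, defined as a filtered colimit, which exists for every Kac--Moody group and directly over the ring of coefficients. Its monoidality and full faithfulness follow formally from computations on $\mathbb{P}^1$. A computation on a real half-plane then handles the non-neutral blocks of a reductive group, without the restrictions on coefficients previously imposed there.
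\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

\subsubsection{Endoscopic Equivalences}
Let $G$ be a reductive or Kac--Moody group with Borel subgroup $B$ and maximal torus $T$, and let $\cL$ be a rank one local system on $T$. Sheaves on $G$ whose left and right $B$-equivariance is twisted by $\cL$ form a monoidal category, the \emph{monodromic Hecke category}. The coroots along which $\cL$ is trivial determine an \emph{endoscopic group} $\HL$. It has maximal torus $T$, but it need not be a subgroup of $G$.

For reductive $G$ and $\overline{\mathbb{Q}}_\ell$-coefficients, Lusztig and Yun identified the neutral block of the monodromic Hecke category with the ordinary Hecke category of $\HL$ \cite{LY}. Li treated loop groups \cite{Li}. Sandvik proved a modular version, stated in terms of parity sheaves \cite{San25}.

\subsubsection{Soergel Functors}
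When $\cL$ is trivial, one passes from sheaves to Soergel bimodules by taking morphisms from the constant sheaf. For other $\cL$ there is no constant sheaf, and the central problem is to replace it. Lusztig and Yun use an IC sheaf of maximal support, and Li uses one on a moduli stack of bundles. In both cases one works in characteristic $0$, computes stalks, and constructs a comultiplication.

Sandvik reaches modular coefficients indirectly. He lifts $\cL$ to characteristic $0$ and develops the theory of maximal IC sheaves for finite parabolic subgroups of the endoscopic Weyl group. He uses it to check the relations for a functor out of the diagrammatic Hecke category. He proves that this functor is an equivalence by passing to mixed derived categories, and concludes with a theorem of Riche and Williamson \cite{RW}. His treatment of the other blocks also uses \'etale sheaves in positive characteristic.

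\subsection{Main Results}

We prove the following theorem of \cite{San25} without any of these steps.

\begin{theorem}[Precise form in Theorem \ref{thm:neutral}]
The neutral block of the monodromic Hecke category of parity sheaves is monoidally equivalent to the category of parity sheaves on $B_{\cL}\backslash \HL/B_{\cL}$.
\end{theorem}

We obtain all the forms of this result given in \cite[Theorems 5.3.1, 5.3.2 and 5.11.1]{San25}.
\begin{enumerate}
\item The group may be of finite or affine type. A diagrammatic version holds for every Kac--Moody group.
\item For Bott--Samelson sheaves, the coefficients may be a noetherian domain of finite global dimension.
\item There is a right equivariant version (Theorem \ref{thm:right}).
\item For reductive $G$ the equivalence extends to all blocks (Theorem \ref{thm:all}). Here we need no further hypothesis on $\cL$ or on the coefficients.
\end{enumerate}

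The idea is to skip the construction of a constant sheaf. Let $\delta$ be the monoidal unit. We specify an explicit class $\cN$ of objects, built from standard sheaves, and set
\[
\HH(F)=\varinjlim_{A\to\delta}\Hom^\bullet(A,F),
\]
where the colimit runs over morphisms with fibre in $\cN$. The class $\cN$ is stable under convolution, so $\HH$ is lax monoidal. The Bott--Samelson generators are dualizable, and this forces $\HH$ to be monoidal. Duality also reduces full faithfulness to morphisms out of $\delta$, where it follows from parity vanishing. Applied to $G$ and to $\HL$, the construction identifies both sides of the theorem with one category of bimodules.

\subsection{Connections to Earlier Work}

\subsubsection{Bimodules}
Comparing both sides with bimodules is the strategy of \cite{LY}, following \cite{So,BY}. Our target is Abe's category \cite{Abe21}; for its relation to untwisted parity sheaves, see \cite{Abe20}. Monodromic versions of Abe's category, and endoscopy for them, appear in \cite{San26}. The comparison with sheaves given there passes through a diagrammatic category and concerns reductive groups.

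Our colimit is modeled on Verdier's calculus of fractions \cite{Ve}, except that $\cN$ is stable under $[-1]$ and not under $[1]$. Lemma \ref{lem:dual} is a form of the known principle that lax module functors over rigid categories are strong \cite{DSS}. The morphisms in Lemma \ref{lem:grading} are in the spirit of light leaves \cite{Lib}.

\subsubsection{Whittaker Sheaves}
Using a Whittaker sheaf to rigidify the minimal sheaves is an idea of \cite[\S5]{LY}. Replacing an exponential by the constant sheaf on a real half-space is familiar from the work of Tamarkin and of D'Agnolo--Kashiwara \cite{DK}. See \cite{NT,IY} for Whittaker functionals defined by vanishing cycles.

\subsubsection{Inputs}
We take for granted the six operations and convolution for twisted equivariant sheaves, which are needed to state the theorem (see \cite[\S2]{LY} and \cite[Appendix A]{San25}). Beyond this formalism we use only definitions from \cite{San25}. We quote standard facts on reflection subgroups and on untwisted sheaves on $\mathbb{P}^1$. Abe's presentation of his category is used for the diagrammatic statements only.

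\subsection{Notations and Conventions}

\subsubsection{Kac--Moody Groups}
Throughout, $\kk$ is a noetherian domain of finite global dimension. Fields count as complete local rings. Let $G$ be the complex Kac--Moody group of a root datum $(S,\mathbf{X},\{\alpha_s\},\{\alpha_s^\vee\})$. Write $B=TU$, let $W$ be the Weyl group with length function $\ell$, and let $P_s=B\sqcup BsB$. Let $\Phi$ be the abstract set of real roots and $r_\alpha$ the reflection in $\alpha\in\Phi$. The root subgroup of $-\alpha_s$ is $y_s:\C\to G$.

Put $\mathbf{Y}=\Hom(\mathbf{X},\Z)=\pi_1(T)$ and $\mathfrak{h}=\kk\otimes\mathbf{Y}$. As in \cite{San25}, we assume Demazure surjectivity: the maps $\alpha_s:\mathfrak{h}\to\kk$ and $\alpha_s^\vee:\mathfrak{h}^*\to\kk$ are onto. Let $R=\operatorname{Sym}(\mathfrak{h}^*)=H_T^\bullet(\mathrm{pt},\kk)$, with fraction field $Q$. Every reflection acts nontrivially on $R$. The bimodule $R_w$ is the left module $R$ with right action $m\cdot f=w(f)m$. The grading shift is $M(1)^i=M^{i+1}$.

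A multiplicative local system $\cL$ on $T$ amounts to a homomorphism $\rho_{\cL}:\mathbf{Y}\to\kk^\times$. It is \emph{good} if $\rho_{\cL}(\alpha^\vee)-1$ is zero or a unit for all $\alpha\in\Phi$. This holds if $\kk$ is a field, or if $\cL$ has finite order invertible in $\kk$. We fix a $W$-orbit $\mathfrak{o}$ of good local systems.

\subsubsection{Triangulated Categories}
The \emph{fibre} of a morphism is its cone shifted by $[-1]$. For a class $\mathcal{S}$ of objects, $\langle\mathcal{S}\rangle$ consists of the finite iterated extensions of members of $\mathcal{S}$, including $0$. We write $\Hom^\bullet(F,F')=\bigoplus_j\Hom(F,F'[j])$. Shifts pass through convolution with the usual signs, which do not affect the actions of the evenly graded ring $R$.

\section{Monodromic Hecke Categories}

\subsection{Endoscopic Weyl Groups}

For $\cL\in\mathfrak{o}$, let $\Phi_{\cL}=\{\alpha\in\Phi\mid\rho_{\cL}(\alpha^\vee)=1\}$, and let $\WL$ be generated by the $r_\alpha$ with $\alpha\in\Phi_{\cL}$. Then $w\Phi_{\cL}=\Phi_{w\cL}$, and $\WL$ fixes $\cL$. We view $w\in W$ as an arrow $\cL\to w\cL$ whose source is understood, and products are always composable. Set
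\[
n(w)=\#\{\alpha\in\Phi_{\cL}^+\mid w\alpha<0\},
\]
and call $w$ \emph{minimal} if $n(w)=0$.

We use the following facts from \cite[\S3]{Dy}. The reflections in $\WL$ are the $r_\alpha$ with $\alpha\in\Phi_{\cL}$. Those with $n(r_\alpha)=1$ form a set $\SL$ of Coxeter generators of $\WL$, with length function $n$. Each coset $w\WL$, called a \emph{block}, contains exactly one minimal element. We label blocks by their minimal elements, and write $\alpha_t$ for the positive root of $t\in\SL$.

\begin{lemma}\label{lem:weyl}\leavevmode
\begin{enumerate}
\item We have $n(xy)=n(x)+n(y)$ if $\ell(xy)=\ell(x)+\ell(y)$, or if $x$ or $y$ is minimal. The minimal elements form a groupoid $\Xi$ with object set $\mathfrak{o}$.
\item For $t\in\SL$, we have $n(wt)=n(w)\pm1$ according to the sign of $w\alpha_t$.
\item The set $\SL$ consists of the elements $vsv^{-1}$, where $v$ is minimal with target $\cL$ and $s\in S$ is not minimal.
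\end{enumerate}
\end{lemma}

\begin{proof}
When lengths add, the inversion set of $xy$ is the disjoint union of that of $y$ and the $y^{-1}$-translate of that of $x$. A minimal $v$ maps $\Phi_{\cL}^+$ bijectively onto $\Phi_{v\cL}^+$. This gives (1). Part (2) holds because $t$ permutes $\Phi_{\cL}^+\setminus\{\alpha_t\}$.

The elements in (3) lie in $\SL$ by (1). Conversely, a reduced word in $S$ for $t\in\SL$ has exactly one non-minimal letter, so $t=vsv'$ with $v,v'$ minimal. Then $vv'=(vsv^{-1})t$ is a minimal element of $\WL$, so $v'=v^{-1}$.
\end{proof}

\subsection{Convolution}

For $\cL,\cL'\in\mathfrak{o}$, consider the constructible derived category of $B\backslash_{\cL'}G/_{\cL}B$, whose objects are supported on finitely many double cosets. Convolution has stalks
\begin{equation}\label{eq:stalk}
(F\star F')_g=R\Gamma_c\bigl(G/B,\ hB\mapsto F_h\otimes F'_{h^{-1}g}\bigr).
\end{equation}
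For $w:\cL\to\cL'$, let $K_w$ be the twisted equivariant local system on $BwB$ that is free of rank one, and let $j_w$ be the inclusion of $BwB$. We normalize the standard and costandard sheaves by
\[
\Delta_w=j_{w!}K_w[\ell(w)-n(w)],\qquad \nabla_w=j_{w*}K_w[\ell(w)-n(w)].
\]
The unit is $\delta=\Delta_e$. Convolution with $\End^\bullet(\delta)=R$ makes each $\Hom^\bullet$ an $R$-bimodule.

The next proposition holds all the geometry needed for the neutral block.

\begin{proposition}\label{prop:rules}\leavevmode
\begin{enumerate}
\item $\Hom^\bullet(\Delta_x,\nabla_y)$ is $R_x$ if $x=y$, and $0$ otherwise.
\item If $v$ is minimal, then $\Delta_v\cong\nabla_v$. Convolution with $\Delta_v$ on the left sends $\Delta_w,\nabla_w$ to $\Delta_{vw},\nabla_{vw}$, and similarly on the right.
\item If $t\in\SL$ and $n(wt)>n(w)$, then $\Delta_w\star\Delta_t\cong\Delta_{wt}$ and $\nabla_w\star\nabla_t\cong\nabla_{wt}$.
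\item For $t\in\SL$ there is an object $E_t$ with the following properties.
\begin{enumerate}
\item There are triangles $\Delta_t\to E_t\xrightarrow{\epsilon_t}\delta\to$ and $\delta[-2]\xrightarrow{\eta_t}E_t\to\nabla_t\to$.
\item $\Delta_t\star E_t\cong E_t[-2]$ and $\nabla_t\star E_t\cong E_t$.
\item $E_t[2]$ is left and right dual to $E_t$, and $\Delta_t[2]$ is inverse to $\nabla_t$.
\item $E_t$ is a coalgebra with counit $\epsilon_t$. The resulting lax monoidal functor $\Gamma_t=\Hom^\bullet(E_t,-)$ to graded $R$-bimodules is monoidal on convolutions of shifts of $E_t,\Delta_t,\nabla_t$. It sends these three objects to $R\otimes_{R^t}R$, $R_t(-2)$, $R_t$, and $\Gamma_t(\eta_t)$ is injective.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. Strata.} Up to a pro-unipotent group, the stabilizer in $B\times B$ of a lift $\dot w$ is the graph of $w$ in $T\times T$, and the twist is trivial on it. Sheaves on $BwB$ are therefore $T$-equivariant sheaves on a point, and (1) follows by adjunction. If $\ell(xy)=\ell(x)+\ell(y)$, multiplication $BxB\times^BByB\to BxyB$ is an isomorphism, and it is proper on the closures. Since $n$ is additive as well,
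\begin{equation}\label{eq:reduced}
\Delta_x\star\Delta_y\cong\Delta_{xy},\qquad\nabla_x\star\nabla_y\cong\nabla_{xy}.
\end{equation}

\emph{Step 2. Minimal $s\in S$.} Put $\zeta=\rho_{\cL}(\alpha_s^\vee)$. As $\zeta-1$ is a unit, a rank one local system on $\C^\times$ with monodromy $\zeta^{\pm1}$ has no cohomology, with or without compact supports. We have $y_s(c)\in U\dot s\,\alpha_s^\vee(c)U$ for $c\neq0$, so $y_s^*K_s$ is such a local system. Since $y_s(\C)\times B$ is an open neighbourhood of $B$ in $P_s$, we get $\Delta_s\cong\nabla_s$.

By \eqref{eq:stalk}, the stalk of $\Delta_s\star\Delta_s$ at $g\in P_s$ is $H_c^{\bullet+2}$ of a rank one local system on $(P_s/B)\setminus\{B,gB\}$. If $g\in B$, this space is $\C$ and the stalk is $\kk$. Otherwise the space is $\C^\times$, the monodromy is $\zeta^{\pm1}$, and the stalk is $0$. Hence $\Delta_s\star\Delta_s\cong\delta$.

With \eqref{eq:reduced}, this gives (2) for $v=s$, whether $s$ lengthens or shortens $w$. All letters of a reduced word for a minimal element are minimal, so (2) follows in general.

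\emph{Step 3. Non-minimal $s\in S$.} Suppose first that $\cL$ is trivial, and let $E_s$ be the constant sheaf on $P_s$. Then (4) is classical; see \cite[\S2.2]{BBM} and \cite[\S10]{RW}. Part (a) lists the two open-closed triangles on $P_s/B=\mathbb{P}^1$, and (b) is the cohomology of $\C$. Part (c) is the Frobenius structure on $E_s$ and the invertibility of $\nabla_s$. In (d), $\Gamma_s$ is equivariant cohomology, and $H_T^\bullet(\mathbb{P}^1)=R\otimes_{R^s}R$ by Demazure surjectivity. Monoidality is the K\"unneth formula for free modules, and $\Gamma_s(\eta_s)$ is injective because $\Gamma_s(\nabla_s)$ is even.

In general, $\rho_{\cL}$ factors through $\pi_1(P_s)=\mathbf{Y}/\Z\alpha_s^\vee$, so $\cL$ extends to a multiplicative local system on $P_s$. Tensoring with it is an $R$-bilinear monoidal equivalence from untwisted to twisted sheaves on $P_s$, by the projection formula. This transports (4).

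\emph{Step 4. General $t$.} Write $t=vsv^{-1}$ as in Lemma \ref{lem:weyl}. Conjugation by the invertible object $\Delta_v$ is a monoidal equivalence. It acts on $R$ by $v$, and it sends $\Delta_s,\nabla_s$ to $\Delta_t,\nabla_t$. So $E_t=\Delta_v\star E_s\star\Delta_{v^{-1}}$ satisfies (4). In (3) we have $wv\alpha_s=w\alpha_t>0$, so $\ell(wvs)>\ell(wv)$, and we apply (2) and \eqref{eq:reduced}.
\end{proof}

In particular, if $w=vt_1\cdots t_m$ with $v$ minimal, $t_i\in\SL$ and $m=n(w)$, then
\begin{equation}\label{eq:factor}
\Delta_w\cong\Delta_v\star\Delta_{t_1}\star\cdots\star\Delta_{t_m},\qquad
\nabla_w\cong\Delta_v\star\nabla_{t_1}\star\cdots\star\nabla_{t_m}.
\end{equation}

\subsection{Bott--Samelson Sheaves}

Let $\cD^v$ be the triangulated subcategory generated by the $\Delta_w$ with $w$ in the block $v$. A \emph{Bott--Samelson sheaf} is an object isomorphic to a shift of $X_1\star\cdots\star X_r$, where each $X_i$ is some $E_t$ or some $\Delta_u$ with $u$ minimal. Each occurrence of $E_t$ may come from any presentation $t=vsv^{-1}$. Moving the minimal factors to the right gives the normal form
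\begin{equation}\label{eq:normal}
E_{t_1}\star\cdots\star E_{t_m}\star\Delta_v[j].
\end{equation}
These objects, for fixed $v$, form a full subcategory $\Par^{\BS,v}$. For the neutral block $v=e:\cL\to\cL$ we write $\Par_{\cL}^{\BS,\circ}$.

This agrees with the definition in \cite{San25} by convolutions of the sheaves $\IC_s$, $s\in S$. Indeed, $\IC_s$ is $\Delta_s$ if $s$ is minimal, and $E_s[1]$ otherwise.

A \emph{subexpression} of $X_1\star\cdots\star X_r$ is a sequence $(x_i)$ with $x_i\in\{e,t\}$ if $X_i=E_t$, and $x_i=u$ if $X_i=\Delta_u$. Its \emph{value} is $x_1\cdots x_r$.

\begin{lemma}\label{lem:flags}\leavevmode
\begin{enumerate}
\item Suppose $n(wt)>n(w)$. Then $\Delta_w\star E_t$ is an extension of $\Delta_w$ by $\Delta_{wt}$, and $\Delta_{wt}\star E_t\cong\Delta_w\star E_t[-2]$. Also $\nabla_w\star E_t$ is an extension of $\nabla_{wt}$ by $\nabla_w[-2]$, and $\nabla_{wt}\star E_t\cong\nabla_w\star E_t$.
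\item The object $X_1\star\cdots\star X_r$ is an iterated extension of even shifts of standard sheaves, with one $\Delta_w$ for each subexpression of value $w$. The same holds with costandard sheaves.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Proposition \ref{prop:rules} (3), (4a) and (4b). Part (2) follows by induction on $r$.
\end{proof}

Thus $\Par^{\BS,v}\subset\cD^v$. By Proposition \ref{prop:rules} (1), there are no nonzero morphisms between Bott--Samelson sheaves in different blocks.

\subsection{The Endoscopic Groupoid}\label{sec:groupoid}

The integers $\langle\alpha_t^\vee,\alpha_{t'}\rangle$, for $t,t'\in\SL$, form a possibly infinite generalized Cartan matrix with Weyl group $\WL$ \cite{MP}. Suppose that $\SL$ is finite, as it is when $G$ has finite or affine type. The \emph{endoscopic group} $\HL$ is the Kac--Moody group of the root datum $(\SL,\mathbf{X},\{\alpha_t\},\{\alpha_t^\vee\})$. Its Borel subgroup is $B_{\cL}$, with pro-unipotent radical $U_{\cL}$. This root datum is again Demazure surjective, since its roots and coroots are $W$-conjugate to simple ones.

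For reductive $G$, these groups belong to a groupoid $\mathfrak{H}$ over $\Xi$, defined in \cite[\S10]{LY} and \cite[\S5.9]{San25}. Over $v:\cL\to\cL'$ lies an $(H_{\cL'}^\circ,\HL)$-bitorsor $H^v=\dot vT\times^T\HL$. Conjugation by $\dot v$ carries $B_{\cL}$ to $B_{\cL'}$ and acts on $T$ by $v$. The double cosets in $B_{\cL'}\backslash H^v/B_{\cL}$ are indexed by the block $v$. Here we let $\Delta_w$ and $\nabla_w$ be the $!$- and $*$-extensions of the unshifted constant sheaf.

Proposition \ref{prop:rules} also holds for $\mathfrak{H}$. Indeed, $\Delta_v$ is the constant sheaf on the closed coset $\dot vB_{\cL}$, so convolution with it is a translation. The rest reduces to the case of $\HL$ with trivial local system. We define $\cD^v$ and Bott--Samelson sheaves on $\mathfrak{H}$ as above.

\section{Soergel Theory}

This section uses only Proposition \ref{prop:rules} and recollement. It therefore applies to $\mathfrak{H}$ as well as to $G$.

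\subsection{Soergel Bimodules}

Following \cite{Abe21}, consider graded $R$-bimodules $M$ equipped with a decomposition $Q\otimes_RM=\bigoplus_{w\in W}M^w$ such that $mf=w(f)m$ on $M^w$. Morphisms must respect the decomposition, and
\[
(M\otimes_RM')^w=\bigoplus_{xy=w}M^x\otimes_Q(M')^y.
\]
We place $R_w$ in the component $w$. The bimodule $\sB_t=R\otimes_{R^t}R(1)$ has two one-dimensional components, at $e$ and $t$.

For minimal $v:\cL\to\cL'$, let $\BSBim^v$ be the full subcategory of objects isomorphic to some
\[
\sB_{t_1}\otimes_R\cdots\otimes_R\sB_{t_m}\otimes_RR_v(j),\qquad t_i\in S_{\cL'}^\circ.
\]
Since $R_u\otimes_R\sB_t\cong\sB_{utu^{-1}}\otimes_RR_u$, these categories form a 2-category over $\Xi$. The neutral block is Abe's category of Bott--Samelson bimodules for $(\WL,\SL,\mathfrak{h})$.

\begin{definition}
Let $\Omega\subset\Xi$ be a subgroupoid containing all objects. A \emph{rigidification} of $\Omega$ is a choice of the objects $\Delta_v$ for $v\in\Omega$, with $\Delta_e=\delta$, and of isomorphisms $b_{u,v}:\Delta_u\star\Delta_v\to\Delta_{uv}$. These must be associative, and must be the unit constraints when $u$ or $v$ is $e$.
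\end{definition}

The subgroupoid of identities has exactly one rigidification. This is the only case needed for the neutral block. We now fix a rigidified $\Omega$ and consider only blocks in $\Omega$.

\begin{theorem}\label{thm:soergel}
There are equivalences $\HH:\Par^{\BS,v}\to\BSBim^v$, for $v\in\Omega$, which together form an equivalence of 2-categories over $\Omega$. They intertwine $[1]$ with $(1)$, are $R$-bilinear on graded morphisms, and send $E_t[1]$ to $\sB_t$ and $\Delta_v$ to $R_v$.
\end{theorem}

The proof takes up the rest of the section.

\subsection{Covers}

\begin{definition}
Set
\[
\cN^v=\bigl\langle\,\Delta_w[-m]\ \bigm|\ w\text{ in the block }v,\ m\geq0,\text{ and either }w\neq v\text{ or }m\geq2\,\bigr\rangle.
\]
A \emph{cover} of $\Delta_v$ is a morphism $\epsilon:A\to\Delta_v$ with fibre in $\cN^v$. A morphism of covers is a morphism over $\Delta_v$.
\end{definition}

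The class $\cN^v$ is stable under extensions and under $[-1]$. The identity of $\Delta_v$ is a cover, and $\epsilon_t:E_t\to\delta$ is a cover of $\delta$.

\begin{lemma}\label{lem:ideal}
If $x$ lies in the block $v$, then $\cN^u\star\Delta_x\subset\cN^{uv}$. Also $\Delta_u\star\cN^v\subset\cN^{uv}$.
\end{lemma}

\begin{proof}
Convolution with a minimal standard sheaf, on either side, permutes the standard sheaves and preserves $n$. By \eqref{eq:factor}, it remains to show that $\Delta_w\star\Delta_t\in\cN^u$ for all $w$ in the block $u$.

If $n(wt)>n(w)$, this object is $\Delta_{wt}$, and $wt$ is not minimal. Otherwise $w$ is not minimal, and we use the triangle
\[
\Delta_w[-1]\to\Delta_w\star\Delta_t\to\Delta_w\star E_t\to.
\]
By Lemma \ref{lem:flags} (1), the third term is an extension of $\Delta_{wt}[-2]$ by $\Delta_w[-2]$. Hence both outer terms lie in $\cN^u$.
\end{proof}

In particular $\cD^u\star\cD^v\subset\cD^{uv}$.

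\begin{lemma}\label{lem:covers}\leavevmode
\begin{enumerate}
\item Let $A$ be a cover of $\Delta_v$, and let $f:A\to M$ with $M[-1]\in\cN^v$. Then $f$ vanishes after composition with some morphism of covers $A'\to A$.
\item The category of covers of $\Delta_v$ is cofiltered.
\item If $(A,\epsilon)$ covers $\Delta_u$ and $(A',\epsilon')$ covers $\Delta_v$, then $(A\star A',\,b_{u,v}\circ(\epsilon\star\epsilon'))$ covers $\Delta_{uv}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A'$ be the fibre of $f$. By the octahedral axiom, the fibre of $A'\to\Delta_v$ is an extension of the fibre of $A\to\Delta_v$ by $M[-1]$.

(2) Let $A_1,A_2$ be covers, and let $N_2$ be the fibre of $A_2\to\Delta_v$. The obstruction to a morphism of covers $A_1\to A_2$ is the composite $A_1\to\Delta_v\to N_2[1]$. By (1), it vanishes on some cover mapping to $A_1$. The difference of two morphisms of covers $A_1\to A_2$ factors through $N_2$, so (1) equalizes them.

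(3) Let $N,N'$ be the fibres of $\epsilon,\epsilon'$. The fibre of $\epsilon\star\epsilon'$ is an extension of $\Delta_u\star N'$ by $N\star A'$. Now $A'$ is an iterated extension of objects $\Delta_x[-m]$ with $m\geq0$, so Lemma \ref{lem:ideal} applies to both terms.
\end{proof}

\subsection{The Soergel Functor}

For $F\in\cD^v$, define
\[
\HH(F)=\varinjlim_{A}\Hom^\bullet(A,F),
\]
where $A$ runs over the covers of $\Delta_v$. The colimit is filtered, so $\HH$ sends triangles to long exact sequences.

\begin{lemma}\label{lem:unit}
The identity cover induces an isomorphism $R_v\cong\End^\bullet(\Delta_v)\to\HH(\Delta_v)$.
\end{lemma}

\begin{proof}
Let $\tau=j_{v*}j_v^*$. It fixes $\Delta_v\cong\nabla_v$ and kills the other standard sheaves. By adjunction, $\Hom^\bullet(A,\Delta_v)=\Hom^\bullet(\tau A,\Delta_v)$.

Let $(A,\epsilon)$ be a cover with fibre $N$. Then $\tau N\in\langle\Delta_v[-m]\mid m\geq2\rangle\subset\cN^v$. As $\End^\bullet(\Delta_v)$ vanishes in negative degrees, $\Hom(\Delta_v,\tau N[1])=0$. So the triangle $\tau N\to\tau A\to\Delta_v\to$ splits, and
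\[
\Hom^\bullet(A,\Delta_v)=\End^\bullet(\Delta_v)\circ\epsilon\ \oplus\ \Hom^\bullet(\tau N,\Delta_v)\circ p
\]
for a morphism $p:A\to\tau N$. The first summand is a copy of $\End^\bullet(\Delta_v)$ for every cover, which gives injectivity. The second dies in the colimit by Lemma \ref{lem:covers} (1), which gives surjectivity.
\end{proof}

By Lemma \ref{lem:covers} (3), convolution of morphisms defines a natural product
\[
\HH(F)\times\HH(F')\to\HH(F\star F'),\qquad(x,x')\mapsto xx'.
\]
It is associative and unital, because the axioms for $b$ say that the associativity and unit constraints are morphisms of covers. Since $\HH(\delta)=R$, we have a lax monoidal functor to graded $R$-bimodules.

\begin{remark}
Suppose $\cL$ is trivial. Objects of $\cN^e$ have no equivariant cohomology in degrees $\leq1$. So the constant sheaves on Schubert varieties are cofinal among covers, and $\HH$ is equivariant cohomology. We do not use this.
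\end{remark}

\subsection{Monoidal Structure}

\begin{lemma}\label{lem:dual}
Let $\ev:X\star X'\to\delta$ and $\coev:\delta\to X'\star X$ be a duality. Suppose that $\HH(\coev)(1)=\sum_ix_i'x_i$ with $x_i'\in\HH(X')$ and $x_i\in\HH(X)$. Then
\[
\HH(F)\otimes_R\HH(X)\to\HH(F\star X)
\]
is an isomorphism for every $F$.
\end{lemma}

\begin{proof}
For $y\in\HH(F\star X)$, put $d(y)=\sum_i\HH(1\star\ev)(yx_i')\otimes x_i$. The image of $d(y)$ under the product is
\[
\HH(1\star\ev\star1)\Bigl(y\sum_ix_i'x_i\Bigr)=\HH\bigl((1\star\ev\star1)\circ(1\star1\star\coev)\bigr)(y)=y.
\]
For $F=\delta$ this says that
\begin{equation}\label{eq:basis}
x=\sum_i\HH(\ev)(xx_i')\,x_i\qquad\text{for all }x\in\HH(X).
\end{equation}
Hence $d(fx)=\sum_if\cdot\HH(\ev)(xx_i')\otimes x_i=f\otimes x$ for $f\in\HH(F)$.
\end{proof}

\begin{proposition}\label{prop:monoidal}
The map $\HH(F)\otimes_R\HH(X)\to\HH(F\star X)$ is an isomorphism whenever $X$ is a convolution of shifts of objects $\Delta_v$, $E_t$, $\Delta_t$, $\nabla_t$. Moreover $\HH(\eta_t)$ is injective, and
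\[
\HH(E_t)\cong\sB_t(-1),\qquad\HH(\Delta_w)\cong R_w(-2n(w)),\qquad\HH(\nabla_w)\cong R_w.
\]
\end{proposition}

\begin{proof}
By associativity it suffices to treat one factor. For $X=\Delta_v$, take $X'=\Delta_{v^{-1}}$ and $\coev=b_{v^{-1},v}^{-1}$. Then $\HH(\coev)(1)$ is the product of the classes of the two identity maps, so Lemma \ref{lem:dual} applies.

Now let $X$ be $E_t$, $\Delta_t$ or $\nabla_t$, with the dual $X'$ given by Proposition \ref{prop:rules} (4c). The cover $E_t\to\delta$ gives a natural map $\kappa:\Gamma_t\to\HH$, which is the identity of $R$ on $\delta$. By the counit axiom, the comultiplication $E_t\to E_t\star E_t$ is a morphism of covers. Therefore $\kappa$ respects products. Since $\Gamma_t$ is monoidal on these objects, we can write $\Gamma_t(\coev)(1)=\sum_ix_i'x_i$. Applying $\kappa$ gives the hypothesis of Lemma \ref{lem:dual}.

The identity \eqref{eq:basis} holds for $\Gamma_t$ by the same calculation as for $\HH$. The two identities show that
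\[
x\mapsto\sum_i\HH(\ev)\bigl(x\,\kappa(x_i')\bigr)\,x_i
\]
is inverse to $\kappa:\Gamma_t(X)\to\HH(X)$. The remaining claims follow from Proposition \ref{prop:rules} (4d) and \eqref{eq:factor}.
\end{proof}

\subsection{Comparison with Soergel Bimodules}

For $F\in\cD^v$ and $w$ in the block $v$, let $\HH(F)^w\subset Q\otimes_R\HH(F)$ be the $Q$-span of the images of the maps $\HH(f)$, for all $f:\Delta_w[j]\to F$ and $j\in\Z$. This subspace is functorial in $F$.

\begin{lemma}\label{lem:grading}
Let $F=X_1\star\cdots\star X_r$ be a Bott--Samelson sheaf. The isomorphism $\HH(X_1)\otimes_R\cdots\otimes_R\HH(X_r)\to\HH(F)$ carries the $w$-component of the source onto $\HH(F)^w$.
\end{lemma}

\begin{proof}
Over $Q$, the source is a direct sum of lines indexed by subexpressions. Its $w$-component is the sum of the $m_w$ lines of value $w$. By Lemma \ref{lem:flags} (2) and Proposition \ref{prop:rules} (1), $\Hom^\bullet(\Delta_w,F)$ is free of rank $m_w$ over $R$. Since $\HH(\Delta_w)$ is free of rank one, $\dim\HH(F)^w\leq m_w$. It is therefore enough to show that each line of value $w$ is spanned by the image of a single $\HH(f)$, with $f:\Delta_w[j]\to F$.

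We use induction on $r$, the case $r=0$ being clear. Suppose $f$ works for a line $\Lambda$ of $F$, and let $X$ be a further factor. Over $Q$, the map $\HH(f\star1)$ identifies $\HH(\Delta_w[j]\star X)$ with $\Lambda\otimes_R\HH(X)$. So we need only find morphisms to $\Delta_w\star X$ that give its lines. For $X=\Delta_u$, use $\Delta_{wu}\cong\Delta_w\star\Delta_u$.

For $X=E_t$, the two lines are the non-isomorphic bimodules $Q\otimes_RR_w$ and $Q\otimes_RR_{wt}$. For $x\in\{w,wt\}$, consider
\[
1\star\eta_t:\Delta_x[-2]\to\Delta_x\star E_t.
\]
Its target is a shift of $\Delta_w\star E_t$, by Lemma \ref{lem:flags} (1). By Proposition \ref{prop:monoidal}, it induces an injective bimodule map from a shift of $R_x$. The image must span the line indexed by $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:soergel}]
By Proposition \ref{prop:monoidal} and Lemma \ref{lem:grading}, $\HH$ defines functors $\Par^{\BS,v}\to\BSBim^v$ which carry convolution to tensor product, associatively and unitally. They are essentially surjective by \eqref{eq:normal}. Every Bott--Samelson sheaf has a Bott--Samelson dual, and $\HH$ preserves dualities. For full faithfulness it is thus enough to consider morphisms from $\delta$ to $F=X_1\star\cdots\star X_r$ in a neutral block.

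The graded morphisms from $R$ to $\HH(F)$ in $\BSBim^e$ are the elements of $\HH(F)\cap\HH(F)^e$. So we must show that the natural map
\[
\iota_F:\Hom^\bullet(\delta,F)\to\HH(F)
\]
is injective with this image.

We claim that $\iota_F$ is injective with $R$-free cokernel for every $F\in\langle\nabla_w[2j]\mid w\in\WL,\ j\in\Z\rangle$. For $F=\nabla_e$ the map is bijective. For $F=\nabla_w$ with $w\neq e$, it is $0\to R_w$. Both functors are concentrated in even degrees on this class, so they send extensions to short exact sequences. The claim follows from the snake lemma.

By Lemma \ref{lem:flags} (2), the claim applies to our $F$. The image of $\iota_F$ spans $\HH(F)^e$ by definition, and its cokernel is torsion free. Hence the image is $\HH(F)\cap\HH(F)^e$.
\end{proof}

\section{Endoscopic-Monodromic Equivalences}

\subsection{Neutral Block Endoscopy}

Let $\mathsf{D}_{\BS}(\mathfrak{h},\WL)$ be the diagrammatic category of \cite{EW}, with grading shifts. When $\kk$ is complete local, let $\Par^v$, or $\Par_{\cL}^\circ$ in the neutral case, denote the parity sheaves in $\cD^v$. Recall from \cite{JMW} that a sheaf is \emph{even} if its $*$- and $!$-restrictions to all strata have free cohomology concentrated in even degrees. A \emph{parity} sheaf is the sum of an even sheaf and a shift of one by $[1]$. We write $\cE_w$ and $\cE_w^H$ for the indecomposable parity sheaves on the two sides; they are constructed in \S\ref{sec:parity}.

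\begin{theorem}\label{thm:neutral}
Let $G$ be a Kac--Moody group and $\cL$ a good local system.
\begin{enumerate}
\item There is a monoidal equivalence $\mathsf{D}_{\BS}(\mathfrak{h},\WL)\to\Par_{\cL}^{\BS,\circ}$.
\item Suppose $\SL$ is finite, for instance that $G$ has finite or affine type. There is a monoidal equivalence
\[
\Psi_{\cL}^\circ:\Par_{\BS}(B_{\cL}\backslash\HL/B_{\cL},\kk)\to\Par_{\cL}^{\BS,\circ}.
\]
If $\kk$ is complete local, it extends to a monoidal equivalence
\[
\Par(B_{\cL}\backslash\HL/B_{\cL},\kk)\to\Par_{\cL}^\circ
\]
which sends $\cE_w^H$ to $\cE_w$ for all $w\in\WL$.
\end{enumerate}
\end{theorem}

Let $\For$ forget the left $T$-equivariance, so that it takes values in sheaves on $U\backslash G/_{\cL}B$ or on $U_{\cL}\backslash\HL/B_{\cL}$. For each category of sheaves in Theorem \ref{thm:neutral}, its \emph{right equivariant version} is the full subcategory on the essential image of $\For$. The right equivariant version of $\mathsf{D}_{\BS}$ is obtained by applying $\kk\otimes_R(-)$ to graded morphism spaces.

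\begin{theorem}\label{thm:right}
The equivalences of Theorem \ref{thm:neutral} induce equivalences between the right equivariant versions. If $\kk$ is complete local, then $\For\cE_w^H$ and $\For\cE_w$ are indecomposable and correspond to each other.
\end{theorem}

\subsection{Parity Sheaves}\label{sec:parity}

In this subsection $\kk$ is complete local, so the categories of sheaves are Krull--Schmidt. For $w$ in the block $v$, choose a reduced word in $S$, and let $F_w$ be the convolution of the corresponding $\IC_s$. Its normal form is
\[
F_w\cong E_{t_1}\star\cdots\star E_{t_m}\star\Delta_v[m],\qquad w=t_1\cdots t_mv,\quad m=n(w).
\]
On the endoscopic side, define $F_w^H$ by this same formula. Both sheaves come from reduced words. So each is supported on the closure of the stratum of $w$, and agrees with $\Delta_w[m]$ on that stratum. Let $\cE_w$ and $\cE_w^H$ be their unique indecomposable summands that are nonzero on the stratum.

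\begin{lemma}\label{lem:parity}
The following hold on both sides.
\begin{enumerate}
\item Bott--Samelson sheaves are parity, and every indecomposable parity sheaf is a shift of some $\cE_w$. Hence $\Par^v$ is the idempotent completion of the additive hull of $\Par^{\BS,v}$.
\item If $v\in\Omega$, then $\cE_w$ is the only indecomposable summand $F$ of $F_w$ with $\HH(F)^w\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Reflections have odd length, so $\ell(w)-n(w)$ has constant parity on a block. Bott--Samelson sheaves are then parity by Lemma \ref{lem:flags} (2).

For the converse we follow \cite[\S2.2]{JMW}. Let $F$ be an indecomposable parity sheaf, and let the stratum of $w$ be open in its support. As $j_w^*F$ has nonzero free cohomology, the twist is trivial on the stabilizer of $\dot w$, and $j_w^*F$ is a sum of shifts of $K_w$. Choose a shift $F'$ of $F_w$ such that $j_w^*F'$ is a summand of $j_w^*F$.

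Morphisms between $j_w^*F$ and $j_w^*F'$ extend to morphisms between $F$ and $F'$. Indeed, the obstructions lie in $\Hom^1$ on the other strata, which vanishes by parity. We obtain a composite $F\to F'\to F$ that restricts to a nonzero idempotent. It is a unit of the local ring $\End(F)$, so $F$ is a summand of $F'$.

(2) Only one subexpression of $F_w$ has value $w$, so $\HH(F_w)^w$ is a line. Any summand $F$ complementary to $\cE_w$ has $j_w^!F=j_w^*F=0$. Thus $\Hom^\bullet(\Delta_w,F)=0$ and $\HH(F)^w=0$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:neutral} and \ref{thm:right}}

\begin{proof}[Proof of Theorem \ref{thm:neutral}]
Apply Theorem \ref{thm:soergel}, with $\Omega$ the identities, to $(G,\cL)$ and to $\HL$ with the trivial local system. In both cases the target is Abe's category for $(\WL,\SL,\mathfrak{h})$. Composing one equivalence with the inverse of the other gives $\Psi_{\cL}^\circ$. By Lemma \ref{lem:parity} (1), it extends to parity sheaves. It sends $F_w^H$ to $F_w$, so it sends $\cE_w^H$ to $\cE_w$ by Lemma \ref{lem:parity} (2). This proves (2).

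For (1) we quote Abe's theorem (\cite{Abe21} and \cite[Theorem 1.3]{Abe24}). Take a Demazure surjective realization, over a domain, of a Coxeter system of finite rank. Suppose that for all finite $m=m_{tt'}$ the two-colored binomial coefficients $\genfrac{[}{]}{0pt}{}{m}{i}$ with $0<i<m$ vanish. The diagrammatic category is then well defined \cite{Ha}, and the theorem says that its standard monoidal functor to Abe's Bott--Samelson bimodules is an equivalence.

Our realization comes from a generalized Cartan matrix. The two-colored quantum numbers are integers with $[m]=0$ and $[i]\neq0$ for $0<i<m$. So the binomial coefficients vanish in $\Z$, and hence in $\kk$. If $\SL$ is infinite, pass to the colimit over its finite subsets. This is valid because each diagram and each relation involves finitely many colors, and the functor is given on generators by formulas independent of the subset. Now (1) follows from Theorem \ref{thm:soergel}.
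\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:right}]
Consider the natural map
\[
\kk\otimes_R\Hom^\bullet(F,F')\to\Hom^\bullet(\For F,\For F').
\]
For $F=\Delta_x$ and $F'=\nabla_y$ it is bijective, both sides being $\kk$ if $x=y$ and $0$ otherwise. It is then bijective for Bott--Samelson sheaves, by induction along the filtrations of Lemma \ref{lem:flags} (2). Indeed, all the long exact sequences involved break into short exact sequences of evenly graded free modules. The same follows for direct sums and summands.

The equivalences of Theorem \ref{thm:neutral} are $R$-linear, so they descend. Finally, $\End(\For\cE_w)$ is a nonzero quotient of the local ring $\End(\cE_w)$, so $\For\cE_w$ is indecomposable. The same applies to $\cE_w^H$.
\end{proof}

\subsection{Whittaker Sheaves and Rigidification}

From now on $G$ is reductive. Let $U^-$ be the unipotent radical of the opposite Borel subgroup. Let $\psi:U^-\to\C$ be the homomorphism with $\psi(y_s(c))=c$ for all $s\in S$, and put
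\[
Z=\{z\in U^-\mid\operatorname{Re}\psi(z)\geq0\}.
\]
This is the product of an affine space and a closed half-plane.

We use right $(B,\cL)$-equivariant sheaves on $G$ in the classical topology, with no constructibility condition. The monodromic Hecke categories act on these from the right by \eqref{eq:stalk}. The action involves only $*$-pullback, tensor product and $!$-pushforward, so it is associative by base change. Let $\cW_{\cL}$ be the extension by zero of $\underline{\kk}\boxtimes\cL$ from the locally closed subset $ZB\cong Z\times B$. Since $Z$ is connected, $\End(\cW_{\cL})=\kk$.

\begin{lemma}\label{lem:whit}
If $v:\cL\to\cL'$ is minimal, then $\cW_{\cL'}\star\Delta_v\cong\cW_{\cL}$.
\end{lemma}

\begin{proof}
We may assume $v=s\in S$. The stalk at $g$ is $H_c^{\bullet+1}$ of a rank one local system on
\[
C_g=(gP_s/B\cap ZB/B)\setminus\{gB\}.
\]
If $gP_s/B$ misses the big cell $U^-B/B$, then $C_g$ is empty. Otherwise it meets the big cell in an affine line $\{zy_s(c)B\}_{c\in\C}$, on which $\psi$ is a coordinate. Thus $C_g$ is the half-plane $\operatorname{Re}\psi\geq0$, with one point removed if $g\in ZB$.

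We integrate first along the horizontal lines $\operatorname{Im}\psi=\text{constant}$. A local system on a half-open interval has no compactly supported cohomology. If $g\notin ZB$, every horizontal slice is such an interval, and the stalk vanishes. If $g=z\in Z$, remove the ray $\{zy_s(c)B\mid c>0\}$, which is closed in $C_z$. Every slice of the complement is a half-open interval or is empty. So restriction to the ray is an isomorphism on $H_c^\bullet$.

As $z$ varies, these rays form the closed family $Z\times\mathbb{R}_{>0}\to Z$. The local system on it is pulled back from $\mathbb{R}_{>0}$, so it is constant. Restriction to this family gives $(\cW_{\cL'}\star\Delta_s)|_Z\cong\underline{\kk}_Z$. The lemma follows by right equivariance.
\end{proof}

\begin{proposition}\label{prop:rigid}
The groupoid $\Xi$ has a rigidification, both for $G$ and for $\mathfrak{H}$.
\end{proposition}

\begin{proof}
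For $\mathfrak{H}$, take the constant sheaves on the closed cosets, with the isomorphisms induced by multiplication.

For $G$, choose isomorphisms $\omega_v:\cW_{v\cL}\star\Delta_v\to\cW_{\cL}$, with $\omega_e$ the unit constraint. Both $\Delta_{uv}$ and $\cW_{\cL}$ have automorphism group $\kk^\times$. So there is a unique isomorphism $b_{u,v}$ with
\[
\omega_{uv}\circ(1\star b_{u,v})=\omega_v\circ(\omega_u\star1).
\]
The two composites $\Delta_u\star\Delta_v\star\Delta_{v'}\to\Delta_{uvv'}$ are both compatible with the $\omega$'s in this sense, so they are equal. The unit constraints satisfy the equations defining $b_{e,v}$ and $b_{u,e}$.
\end{proof}

\subsection{The Equivalence for All Blocks}

The result below was proved in \cite{San25} for torsion local systems, over a finite extension of $\Z_\ell$, its fraction field or residue field, or the algebraic closures of these fields.\footnote{The statement of \cite[Theorem 5.11.1]{San25} lists the non-noetherian ring $\overline{\Z}_\ell$ where the surrounding text has $\overline{\mathbb{F}}_\ell$. We follow the surrounding text.}

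\begin{theorem}\label{thm:all}
Let $G$ be reductive and $\mathfrak{o}$ an orbit of good local systems. There are equivalences
\[
\Psi^v:\Par_{\BS}(B_{\cL'}\backslash H^v/B_{\cL},\kk)\to\Par^{\BS,v},\qquad (v:\cL\to\cL')\in\Xi,
\]
which form an equivalence of 2-categories over $\Xi$ and restrict to $\Psi_{\cL}^\circ$ on the neutral blocks. If $\kk$ is complete local, they extend to an equivalence between the 2-categories of parity sheaves which sends $\cE_w^H$ to $\cE_w$ for all $w$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:rigid}, Theorem \ref{thm:soergel} applies with $\Omega=\Xi$ to both $G$ and $\mathfrak{H}$. It identifies both 2-categories with the one formed by the $\BSBim^v$. On a neutral block $\HH$ does not depend on $\Omega$, so there we recover $\Psi_{\cL}^\circ$. The last assertion follows from Lemma \ref{lem:parity}, as in Theorem \ref{thm:neutral}.
\end{proof}

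\end{document}
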